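\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lemma}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\rac}{\triangleleft}
\newcommand{\Ga}{\varGamma}
\newcommand{\Th}{\varTheta}
\newcommand{\La}{\varLambda}
\newcommand{\Li}{\varLambda_{\mathrm{i}}}
\newcommand{\gten}{\varGamma^{\otimes}}
\newcommand{\gdu}{{}_u\varGamma^{\land}}
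\newcommand{\gds}{{}_s\varGamma^{\land}}
\newcommand{\gdw}{{}_{\scriptscriptstyle W}\varGamma^{\land}}
\newcommand{\Ju}{{}_uJ}
\newcommand{\Js}{{}_sJ}
\newcommand{\Jw}{{}_{\scriptscriptstyle W}J}

\begin{document}

\title[Exterior Algebras on Quantum Groups]{Exterior Algebras on Quantum Groups\\ of Type A: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be a standard $N^2$-dimensional bicovariant first order differential
calculus on $GL_q(N)$ or $SL_q(N)$, with $q$ transcendental. Sch\"uler computed
the dimensions of the left-invariant and of the bi-invariant forms in
Woronowicz' external algebra over $\Ga$. He showed that the bi-invariant forms
are graded commutative and embed into the de Rham cohomology, and he compared
the external algebra with its quadratic and its universal counterpart.

We give short proofs of all these theorems. The statements on the external
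algebra are derived from the fact that the rank of a matrix does not increase
when $q$ is replaced by $1$. The universal calculus is determined by comparing
the roots of polynomials of degree at most two. Hecke algebras, Koszul duality,
and generators of the associated right ideal are not needed. Neither is the
regularity assumption on the parameter of the calculus.
\end{abstract}

\maketitle

\section{Introduction}

In Woronowicz' theory \cite{Wo} a bicovariant first order differential calculus
(FODC) $\Ga$ over a Hopf algebra does not determine the forms of higher degree.
Three quotients of the tensor algebra of $\Ga$ are in use: the universal
exterior algebra $\gdu$, the second antisymmetrizer algebra $\gds$, and the
external algebra $\gdw$. For the $N^2$-dimensional calculi on $GL_q(N)$ and
$SL_q(N)$, quadratic algebras of invariant forms were studied in
\cite{SWZ,FP,LS}, among others, and Lyubashenko and Sudbery \cite{LS} obtained
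$\gdu\cong\gds$ for the parameter value $z=1$. The general picture is due to
Sch\"uler \cite{Sch1}, following an announcement with Heckenberger \cite{HS}.
It consists of Theorems \ref{left}, \ref{bi}, and \ref{usw} below.

The proof in \cite{Sch1} has three large parts. The antisymmetrizer is
diagonalized in the tensor square of the Iwahori--Hecke algebra, and the result
is transferred to forms by Schur--Weyl duality. The size of $\gds$ is found from
the reflection equation algebra, by transmutation and Koszul duality. Finally,
$\gdu$ is determined by long computations with explicit elements of the right
ideal of $\Ga$.

Our aim is to prove the three theorems without these parts. Let $\theta$ be the
bi-invariant $1$-form, and let $A_k$ be the antisymmetrizer on left-invariant
$k$-tensors. The ideal generated by $\theta^2$ contains quadratic elements which
turn into the Grassmann relations at $q=1$. Since ranks do not increase under
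this specialization,
\[
\binom{N^2}{k}\le\rank A_k\le
\dim\bigl(\text{$k$-tensors modulo these elements}\bigr)\le\binom{N^2}{k}.
\]
This gives the dimensions, the equality $\gds=\gdw$, and the fact that
$\theta^2=0$ is the only relation. The same rank inequality determines the
antipode on bi-invariant forms. What is left is to decide whether $\theta^2=0$
holds in $\gdu$. There $\theta^2$ is annihilated by two polynomials in the
quantum determinant and by two polynomials in the quantum trace. Unless $N=2$
and $z$ takes one of two values, one of these pairs is coprime.

Several ingredients are not new. Specialization is a familiar device. Berenstein
and Zwicknagl \cite{BZ} use it to bound braided exterior powers, and Berenstein
and Greenstein \cite[Theorem 1.11]{BG} use it to compare a Nichols algebra with
a quadratic algebra. The computation in Lemma \ref{l-Y} is adapted from
\cite[Proposition 4]{HS} and \cite[Proposition 6.3]{Sch1}, where it serves to
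compare $\gdu$ with $\gds$; see \cite{Sch2} for the role of $\theta^2$ in types
B, C, and D. From \cite{Sch1} we also take the idea of deducing commutativity
from the antipode, the expression of the antipode through the braiding, the
criterion for innerness, and the case distinction by the quantum determinant.
All of these are proved here. We quote only the general theory of bicovariant
calculi and standard facts on the quantum groups and their characters. The
method of \cite{Sch1} also yields the eigenvalues of $A_k$; ours does not, and
the theorems do not require them.

Section \ref{pre} lists the facts we quote, and Section \ref{result} states the
theorems. The rank argument is in Section \ref{s-spec}. Bi-invariant forms are
treated in Section \ref{s-bi}, and the universal calculus in Section
\ref{s-univ}.

\section{Preliminaries}\label{pre}

The ground field is $\C$. For a Hopf algebra $\cA$ with counit $\ve$ and
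antipode $S$ we use Sweedler's notation without summation signs. The Poincar\'e
series of a graded space $B$ is $P(B,t)=\sum_k(\dim B^k)t^k$.

\subsection*{Tensor algebra and exterior algebras}
The facts in this subsection hold for every bicovariant FODC $\Ga$ over $\cA$;
see \cite{Wo} and \cite[Chapters 13 and 14]{KS}. Let $\gten$ be the tensor
algebra of $\Ga$ over $\cA$. Products in $\gten$ and in its quotients are written
by juxtaposition. The left and right coactions
$\rho\mapsto\rho_{(-1)}\otimes\rho_{(0)}$ and
$\rho\mapsto\rho_{(0)}\otimes\rho_{(1)}$ are multiplicative. The left-invariant
elements of $\gten$ form the tensor algebra $T=\bigoplus_kT^k$ of the vector
space $T^1$, and multiplication $\cA\otimes T\to\gten$ is bijective. The algebra
$T$ is a right subcomodule. It is also a right module algebra under
$\rho\rac a=S(a_{(1)})\rho a_{(2)}$, and $\rho a=a_{(1)}(\rho\rac a_{(2)})$.

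The {\em braiding} $\sigma$ is the automorphism of the bicovariant bimodule
$\Ga\otimes_\cA\Ga$ with
\begin{equation}\label{sigma}
\sigma(\alpha\beta)=\beta_{(0)}(\alpha\rac\beta_{(1)}),\qquad\alpha,\beta\in T^1.
\end{equation}
Let $\sigma_i$ be its action on the factors $i$ and $i+1$. The
{\em antisymmetrizer} $A_k$ is the sum, over all permutations of $k$ letters, of
$(-\sigma_{i_1})\cdots(-\sigma_{i_l})$, where $s_{i_1}\cdots s_{i_l}$ is a reduced
word for the permutation. Since $A_k$ is left $\cA$-linear, we regard it as an
endomorphism of the comodule $T^k$. Put
\[
\omega(a)=S(a_{(1)})\dd a_{(2)},\qquad
\cS(a)=\omega(a_{(1)})\omega(a_{(2)}),\qquad
\cR=\ker\ve\cap\ker\omega.
\]
Then $\cR$ is a right ideal of $\cA$. Let $\Ju$ and $\Js$ be the ideals of $\gten$
generated by $\cS(\cR)$ and by $\ker(I-\sigma)$, and let
$\Jw=\bigoplus_k\cA\ker A_k$. All three are Hopf ideals for the structure
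described next, they are subbicomodules, and $\Js\subseteq\Jw$. The quotients
are $\gdu$, $\gds$, and $\gdw$.

The Hopf structure of $\cA$ extends to a graded super Hopf structure on $\gten$.
Its antipode satisfies
\begin{equation}\label{antipode}
S(\alpha)=-\alpha_{(0)}S(\alpha_{(1)}),\qquad
S(\rho\rho')=(-1)^{kn}S(\rho')S(\rho)
\end{equation}
for $\alpha\in T^1$ and for $\rho,\rho'$ of degrees $k,n$. On each of the three
quotients, $\dd$ extends uniquely to a graded derivation of square zero. It
commutes with both coactions, satisfies the Maurer--Cartan equation
$\dd\omega(a)=-\cS(a)$, and makes the quotient a differential Hopf algebra. Thus
equal ideals give equal differential Hopf algebras.

\subsection*{The quantum groups}
From now on $q\in\C$ is transcendental, $N\ge2$, and $\cA$ is
$\mathcal{O}(GL_q(N))$ or $\mathcal{O}(SL_q(N))$; see \cite{FRT} and
\cite[Chapter 9]{KS}. It is generated by the entries of $u=(u^i_j)$ and the
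inverse of the quantum determinant $\cD$, which is group-like and equals $1$ for
$SL_q(N)$. We have $S^2(u^i_j)=q^{2(i-j)}u^i_j$.

The rule $u^i_j\mapsto\delta_{ij}x_i$ maps $\cA$ onto the coordinate Hopf algebra
of the diagonal torus of $GL(N)$ or $SL(N)$. This defines weights and characters
of comodules. The Hopf algebra $\cA$ is cosemisimple, and its irreducible
comodules correspond bijectively, with equal characters, to the irreducible
rational representations of the classical group \cite[Chapter 11]{KS}. In
particular $\cA$ has a Haar functional $h$, with $h(1)=1$ and
$h(a_{(1)})a_{(2)}=a_{(1)}h(a_{(2)})=h(a)1$.

The $R$-matrix is
\[
\hat R^{ab}_{cd}=q^{\delta_{ab}}\delta_{ad}\delta_{bc}
+(q-q^{-1})[a<b]\,\delta_{ac}\delta_{bd},
\]
where $[a<b]$ is $1$ if $a<b$ and $0$ otherwise. Fix a sign $\tau=\pm1$ and put
\[
R=\hat R^{\tau},\qquad p=q^\tau,\qquad\lambda=p-p^{-1}.
\]
In leg numbering, $R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$ and $R^2=I+\lambda R$.
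For an $N\times N$ matrix $B$ with entries in any vector space let
$\tr_qB=\sum_iq^{-2i}B^i_i$. We write $\tr_1$ for this trace in the first leg and
$\tr_{12}$ for the trace in both legs. The explicit form of $\hat R$ gives the
usual rules (cf.\ \cite{FRT,Is})
\begin{equation}\label{trace}
\tr_1(RB_2R^{-1})=(\tr_qB)I,\quad \lambda\tr_1R=rI,\quad
\tr_{12}(RC)=\tr_{12}(CR).
\end{equation}
Here $C$ is any $N^2\times N^2$ matrix, and $r$ and $s=\tr_qI$ are given by
\begin{equation}\label{rs}
r=\kappa(1-v),\qquad s=\kappa(v+v^2+\dots+v^N),\qquad v=p^{-2},
\end{equation}
with $\kappa=1$ for $\tau=1$ and $\kappa=q^{-2N-2}$ for $\tau=-1$.

\subsection*{The calculi $\Ga_{\tau,z}$}
Let $z\in\C^\times$ and $\gamma=z^Np^2$. For $SL_q(N)$ it is required that
$\gamma=1$. The calculus $\Ga=\Ga_{\tau,z}$ comes from Jur\v co's construction
\cite{J}; we use the conventions of \cite[Section 2]{Sch1}. The entries of a
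matrix $\Th=(\theta^i_j)$ form a basis of $T^1$. The right coaction and the right
action are
\begin{gather}
\theta^i_j\mapsto\textstyle\sum_{m,n}\theta^m_n\otimes S(u^i_m)u^n_j,\label{coact}\\
\Th_1\rac u_2=zR\Th_2R,\qquad\Th\rac\cD=\gamma\Th.\label{act}
\end{gather}
(In terms of the $L$-functionals the action is
$\ell^{\tau}_x\otimes(\ell^{-\tau}_y)^{\mathrm c}$ with $xy=z^{-\tau}$, and
$\ell^\pm_x(\cD)=(qx^{-N})^{\pm1}I$.) The matrix $\Th_1\rac u_2$ has the entry
$\theta^i_j\rac u^k_l$ in row $(i,k)$ and column $(j,l)$. Since $T$ is a module
algebra, the map $B\mapsto B_1\rac u_2$ is multiplicative on matrices over $T$.

The form $\theta=\tr_q\Th$ is bi-invariant, and $\dd a=\theta a-a\theta$. Hence
$\cA$ and $\theta$ generate $\gten$, and $\omega(a)=\theta\rac a-\ve(a)\theta$. Put
$L=\theta I+r\Th$ and $U=\tr_qu$. From $R=R^{-1}+\lambda I$ and \eqref{trace} we get
\begin{equation}\label{L}
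\tr_1(R\Th_2R)=L,\qquad\theta\rac u=zL,\qquad\theta\rac U=z(s+r)\theta.
\end{equation}
So $\omega(U)=\fn\theta$ with $\fn=z(s+r)-s$. We call $\Ga$ {\em exceptional} if
$N=2$ and $z^2=q^{-2\tau}$. On $SL_q(2)$ these are the $4D_\pm$-calculi.

\section{Main results}\label{result}

In the following theorems $q$ is transcendental, $N\ge2$, and $\Ga$ is any of the
calculi $\Ga_{\tau,z}$ on $GL_q(N)$ or $SL_q(N)$. We denote by $\La$ and $\Li$ the
algebras of left-invariant and of bi-invariant elements of $\gdw$.

\begin{thm}\label{left}
We have $P(\La,t)=(1+t)^{N^2}$. In particular, the top degree of $\La$ is $N^2$,
and $\La^{N^2}$ is one-dimensional.
\end{thm}

\begin{thm}\label{bi}
{\rm (i)} $P(\Li,t)=\prod_{j=1}^N(1+t^{2j-1})$.
\\
{\rm (ii)} If $\rho\in\Li^k$ and $\rho'\in\Li^n$, then $\rho\rho'=(-1)^{kn}\rho'\rho$.
\\
{\rm (iii)} Every element of $\Li$ is closed.
\\
{\rm (iv)} The map from $\Li$ to the de Rham cohomology of $\gdw$ is injective.
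\end{thm}

\begin{thm}\label{usw}
The following equalities of differential Hopf algebras hold.
\\
{\rm (i)} $\gds=\gdw$.
\\
{\rm (ii)} $\gdu=\gds$ if $\Ga$ is not exceptional.
\\
{\rm (iii)} $\gdu/(\theta^2)=\gds$. If $\Ga$ is exceptional, then $\theta^2$ is a
nonzero central element of $\gdu$, and $\gdu$ is inner:
$\dd\rho=\theta\rho-(-1)^k\rho\theta$ for all $\rho$ of degree $k$. In particular
$\dd\theta=2\theta^2\ne0$.
\end{thm}

\begin{remark}
These statements contain \cite[Theorems 3.1--3.3]{Sch1}. There, part (ii) of the
last theorem carries the additional assumption $\fn\ne0$, which for $N=2$ and
$\tau=1$ excludes $z=(q^2+1)/(q^4+1)$.
\end{remark}

\section{Specialization and Antisymmetrizer}\label{s-spec}

Let $\fo\subset\C$ be the ring of all numbers $f(q)/g(q)$, where $f$ and $g$ are
polynomials over $\Q$ and $g(1)\ne0$. As $q$ is transcendental, replacing $q$ by
$1$ is a well-defined homomorphism $\fo\to\Q$, $c\mapsto\ov c$. Elements with
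$\ov c\ne0$ are units. By considering minors we see that
\begin{equation}\label{rank}
\rank M\ge\rank\ov M\qquad\text{for every matrix $M$ over $\fo$}.
\end{equation}
Elements and endomorphisms of $T^k$ are specialized through their coordinates in
the basis of monomials in the $\theta^i_j$. Note that $\ov R$ is the flip, so
$\ov R\Th_2=\Th_1\ov R$.

\begin{lemma}\label{l-flip}
The matrix of $\sigma$ on $T^2$ has entries in $\fo$, and $\ov\sigma$ is the flip.
\end{lemma}

\begin{proof}
Let $F^m_n$ and $G^m_n$ be the matrices by which $z^{-1}u^m_n$ and $zS(u^m_n)$ act
on $T^1$, viewed as a space of row vectors. By \eqref{act}, the block matrix
$F=(F^m_n)$ has entries in $\fo$ and $\ov F=I$. Hence the same holds for
$G=F^{-1}$. The claim follows, since by \eqref{sigma} and \eqref{coact}
\[
\sigma(\alpha\theta^i_j)=\sum_{m,n}\theta^m_n\,(\alpha G^i_mF^n_j).\qedhere
\]
\end{proof}

Consider the matrices $X=\Th_2R\Th_2$ and $Y=RXR+X$ over $T^2$. They specialize to
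\begin{equation}\label{XY}
\ov X=\Th_2\Th_1\ov R,\qquad\ov Y=(\Th_1\Th_2+\Th_2\Th_1)\ov R.
\end{equation}
So the entries of $\ov Y$ are all the anticommutators
$\theta^i_j\theta^k_l+\theta^k_l\theta^i_j$.

\begin{lemma}\label{l-Y}
The entries of $Y$ lie in the submodule $\theta^2\rac\cA$ of $T^2$.
\end{lemma}

\begin{proof}
By \eqref{L} and \eqref{act}, $\theta^2\rac u=z^2L^2$ and
$L_1^2\rac u_2=z^2(L_2+rR\Th_2R)^2$. Thus the submodule contains the entries of both
matrices. Expanding with $R^2=I+\lambda R$ gives
\begin{align*}
(L_2+rR\Th_2R)^2
&=L_2^2+R\,(r\theta\Th_2+r\Th_2\theta+r^2\Th_2^2)\,R\\
&\qquad+r^2(XR+RX+\lambda RXR)\\
&=L_2^2+R\,(L_2^2-\theta^2I)\,R+r^2RY,
\end{align*}
and $r^2R$ is invertible.
\end{proof}

\begin{prp}\label{p-main}
We have $\rank A_k=\rank\ov{A_k}=\binom{N^2}{k}$. The ideal $(\theta^2)$ of $\gten$
coincides with $\Js$ and with $\Jw$.
\end{prp}

\begin{proof}
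Let $K=\bigoplus_kK^k$ be the ideal of $T$ generated by the entries of $Y$. Since
$\theta$ is bi-invariant, $\sigma(\theta^2)=\theta^2$. Together with Lemma
\ref{l-Y} this gives
\begin{equation}\label{chain}
\cA K\subseteq(\theta^2)\subseteq\Js\subseteq\Jw,
\end{equation}
and so $K^k\subseteq\ker A_k$. We claim that
\[
\binom{N^2}{k}=\rank\ov{A_k}\le\rank A_k\le\dim T^k/K^k\le\binom{N^2}{k}.
\]
By Lemma \ref{l-flip}, $\ov{A_k}$ is the ordinary antisymmetrizer, so in view of
\eqref{rank} only the last inequality needs proof. The space $K^k$ is spanned by
the products $\mu y\mu'$ of degree $k$, where $\mu,\mu'$ are monomials and $y$ is an
entry of $Y$. By \eqref{XY}, their specializations span the relations of degree
$k$ of the Grassmann algebra on $N^2$ generators, a subspace of codimension
$\binom{N^2}{k}$. Now apply \eqref{rank} to the matrix having these products as
columns.

It follows that $K^k=\ker A_k$. Hence $\cA K=\Jw$, and all inclusions in
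\eqref{chain} are equalities.
\end{proof}

Since $\La^k=T^k/\ker A_k$, this proves Theorem \ref{left} and Theorem
\ref{usw}\,(i).

\section{Bi-invariant forms}\label{s-bi}

\subsection*{Proof of Theorem \ref{bi}\,(i)}
By \eqref{coact}, $\theta^i_j$ has weight $x_i^{-1}x_j$. The matrix $A_k$ is block
diagonal, with one block for each weight. Inequality \eqref{rank} holds for each
block, and the total ranks agree by Proposition \ref{p-main}. So the ranks agree
block by block, and $\La$ has the same graded character as the Grassmann algebra.
By the dual Cauchy identity \cite[I.4, $(4.3')$]{Mac} this character is
\[
\prod_{i,j}(1+tx_i^{-1}x_j)=\sum_\mu t^{|\mu|}s_{\mu'}(x^{-1})s_\mu(x).
\]
Here $\mu$ runs over the Young diagrams in an $N\times N$ square, $\mu'$ is the
transpose, and $s_\mu$ is the character of the irreducible representation
$V_\mu$. The multiplicity of the trivial comodule may be computed from the
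character as for the classical group. The product $s_{\mu'}(x^{-1})s_\mu(x)$ is the
character of $\Hom(V_{\mu'},V_\mu)$. As $|\mu|=|\mu'|$, for both $GL(N)$ and $SL(N)$
it contributes one invariant if $\mu=\mu'$ and none otherwise. Cutting a symmetric
diagram into its diagonal hooks identifies these $\mu$ with the subsets of
$\{1,3,\dots,2N-1\}$, and $|\mu|$ is the sum of the subset.\qed

\subsection*{Proof of Theorem \ref{bi}\,(ii)--(iv)}
We first determine the antipode of a bi-invariant form.

\begin{prp}\label{p-S}
$S(\rho)=(-1)^k\rho$ for $\rho\in\Li^k$.
\end{prp}

\begin{proof}
(a) Let $\chi\colon\cA\to\C$ be the algebra homomorphism with
$\chi(u^i_j)=q^{2i-N-1}\delta_{ij}$. The maps $S^2$ and
$\rho\mapsto\chi(\rho_{(-1)})\rho_{(0)}\chi(S\rho_{(1)})$ are algebra endomorphisms
of $\gdw$. They agree on the $u^i_j$, hence on $\cA$, and both fix $\theta$. So they
are equal, and $S^2$ is the identity on $\Li$.

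(b) For $\rho\in T^k$ put $E(\rho)=(-1)^kS(\rho_{(0)})\rho_{(1)}$. If $\alpha\in T^1$,
then \eqref{antipode} gives
\[
E(\rho\alpha)=(-1)^{k+1}S(\alpha_{(0)})E(\rho)\alpha_{(1)}
=(-1)^k\alpha_{(0)}\bigl(E(\rho)\rac\alpha_{(1)}\bigr).
\]
Starting from $E(1)=1$, we find inductively that $E(T^k)\subseteq T^k$ and, by
\eqref{sigma}, that
$E(\rho\alpha)=(-\sigma_1)\cdots(-\sigma_k)\bigl(E(\rho)\alpha\bigr)$. Thus on $T^k$
the map $E$ is a product of operators $-\sigma_i$. In particular it is a comodule
map. Since $\Jw$ is a Hopf ideal and a subcomodule, $E$ descends to $\La^k$, where
it is given by the same formula. So $E$ preserves $\Li^k$ and equals $(-1)^kS$
there. By (a), $(I+E)(I-E)=0$ on $\Li^k$.

(c) The ordinary antisymmetrizer satisfies $\ov{A_k}(-\ov{\sigma_i})=\ov{A_k}$.
Hence $A_k(I+E)$ specializes to $2\ov{A_k}$, and \eqref{rank} yields
\[
\rank A_k(I+E)\ge\binom{N^2}{k}=\dim\La^k.
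\]
The left side is the rank of $I+E$ on $\La^k=T^k/\ker A_k$. So $I+E$ is invertible
on $\La^k$, and (b) shows that $E=I$ on $\Li^k$.
\end{proof}

\begin{lemma}\label{l-inner}
Suppose that $\theta^2$ commutes with $\cA$ in one of the three exterior algebras.
Then $\theta^2$ is central there, and $\dd\rho=\theta\rho-(-1)^k\rho\theta$ for all
$\rho$ of degree $k$.
\end{lemma}

\begin{proof}
The element $\theta^2$ is central because $\cA$ and $\theta$ generate the algebra.
The graded commutator with $\theta$ is then a graded derivation of square zero. It
extends $\dd\colon\cA\to\Ga$, so it equals $\dd$.
\end{proof}

For $\rho\in\Li^k$ and $\rho'\in\Li^n$, Proposition \ref{p-S} turns the second
formula in \eqref{antipode} into $\rho\rho'=(-1)^{kn}\rho'\rho$. This is (ii). Lemma
\ref{l-inner} applies to $\gdw$, where $\theta^2=0$, so (iii) is the case
$\rho'=\theta$ of (ii). Finally,
$\varPi(\xi)=h(\xi_{(-1)})\xi_{(0)}h(\xi_{(1)})$ is a projection of $\gdw$ onto $\Li$
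which commutes with $\dd$. If $\rho\in\Li$ and $\rho=\dd\xi$, then
$\rho=\varPi(\dd\xi)=\dd\varPi(\xi)=0$ by (iii). This proves (iv).\qed

\section{Proof of Theorem \ref{usw}}\label{s-univ}

Part (i) was proved in Section \ref{s-spec}. Inserting
$\omega(a)=\theta\rac a-\ve(a)\theta$ into the definition of $\cS$ gives
\begin{equation}\label{Sa}
\cS(a)=\theta^2\rac a-\theta\,\omega(a)-\omega(a)\,\theta,\qquad a\in\ker\ve.
\end{equation}
Hence
\[
\cR=\{a\in\ker\ve:\theta\rac a=0\},\qquad\cS(\cR)=\theta^2\rac\cR.
\]
In particular $\Ju\subseteq(\theta^2)=\Js$, which is the first assertion of (iii).
To decide whether $\theta^2$ vanishes in $\gdu$ we consider its annihilator, the
right ideal
\[
\cI=\{a\in\cA:\theta^2\rac a\in\Ju\}\supseteq\cR.
\]
Put $c_0=s$, $c_1=z(s+r)$, and $c_\pm=z^2(s+r+rp^{\pm2})$.

\begin{lemma}\label{l-ann}
The right ideal $\cI$ contains the elements
\[
(\cD-1)(\cD-\gamma),\quad\cD-\gamma^2,\quad(U-c_0)(U-c_1),\quad(U-c_+)(U-c_-).
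\]
\end{lemma}

\begin{proof}
The first and the third element lie in $\cR$, because $\ve(\cD)=1$,
$\theta\rac\cD=\gamma\theta$, $\ve(U)=c_0$, and $\theta\rac U=c_1\theta$. We show that
the other two annihilate $\theta^2$ already in $T^2$. For the second this holds
since $\cD$ is group-like. For the fourth let $\eta=\tr_q(\Th^2)$. By
\eqref{trace}, \eqref{act}, and \eqref{L},
\begin{align*}
z^{-2}\,\theta^2\rac U&=\tr_q(L^2)=(s+2r)\theta^2+r^2\eta,\\
z^{-2}\,\eta\rac U&=\tr_{12}(R\Th_2R^2\Th_2R)
=\tr_{12}\bigl((I+\lambda R)\Th_2(I+\lambda R)\Th_2\bigr)\\
&=(s+2r)\eta+\lambda^2\tr_q(L\Th)=(s+2r)\eta+\lambda^2(\theta^2+r\eta).
\end{align*}
So $W=z^{-2}U-s-2r$ acts by $\theta^2\mapsto r^2\eta$ and
$\eta\mapsto\lambda^2(\theta^2+r\eta)$. Therefore $\theta^2$ is annihilated by
\begin{align*}
W^2-r\lambda^2W-r^2\lambda^2&=(W+r-rp^2)(W+r-rp^{-2})\\
&=z^{-4}(U-c_+)(U-c_-).\qedhere
\end{align*}
\end{proof}

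\begin{lemma}\label{l-roots}
Let $\gamma^2=1$. Then $c_0,c_1,c_+,c_-$ are pairwise distinct, except that
$c_0=c_-$ when $\Ga$ is exceptional.
\end{lemma}

\begin{proof}
Put $w=v^3+\dots+v^N$, so that $w=0$ for $N=2$. By \eqref{rs}, the four numbers
divided by $\kappa$ are
\[
v+v^2+w,\quad z(1+v^2+w),\quad z^2(v^{-1}+v^2+w),\quad z^2(1+v+w).
\]
Suppose that two of them agree, say $z^mf(v)=z^ng(v)$. As $z^{2N}=v^2$ and $v$ is
transcendental, $(f/g)^{2N}=v^{2(n-m)}$ is an identity of rational functions. So
$f/g$ has neither zeros nor poles in $\C^\times$ and is a monomial. Hence the sets
of exponents of $f$ and $g$ are translates of each other. For $N\ge3$ this is
impossible, because the four sets are different and have the same maximum. For
$N=2$ their diameters are $1,2,3,1$. This leaves only $c_0=c_-$, which is
equivalent to $z^2=v$.
\end{proof}

\begin{remark}
In particular $\fn=c_1-c_0$ and $\gamma-1$ never vanish together. Since
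$\omega(U)=\fn\theta$, $\omega(\cD)=(\gamma-1)\theta$, and $\omega(u)=zL-\theta I$, we
get $\omega(\cA)=T^1$. This confirms that $\Ga=\cA\,\dd\cA$ also when $\fn=0$.
\end{remark}

\subsection*{Proof of Theorem \ref{usw}\,(ii)}
Let $\Ga$ be not exceptional. If $\gamma^2\ne1$, the two polynomials in $\cD$ of
Lemma \ref{l-ann} are coprime. If $\gamma^2=1$, the two polynomials in $U$ are
coprime by Lemma \ref{l-roots}. In both cases $1\in\cI$. Thus $\theta^2\in\Ju$, and
$\Ju=\Js$.\qed

\subsection*{Proof of Theorem \ref{usw}\,(iii)}
Let $\Ga$ be exceptional, so that $\gamma=1$. By Lemma \ref{l-roots} we have
$\fn\ne0$, and the greatest common divisor of the two polynomials in $U$ is $U-s$.
Hence $U-s\in\cI$. For $a=U-s$ the Maurer--Cartan equation and \eqref{Sa} now give
$\fn\,\dd\theta=2\fn\theta^2$ in $\gdu$, that is, $\dd\theta=2\theta^2$. Consequently
\[
0=\dd(\theta a-a\theta)=(\dd\theta-\theta^2)a-a(\dd\theta-\theta^2)
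=\theta^2a-a\theta^2
\]
for all $a\in\cA$. By Lemma \ref{l-inner}, $\theta^2$ is central and $\gdu$ is inner.

It remains to show that $\theta^2\notin\Ju$. Since $\theta^2\rac\cR$ is a submodule
of $T^2$, the part of $\Ju$ of degree two is $\cA(\theta^2\rac\cR)$, and so
$\Ju\cap T^2=\theta^2\rac\cR$. We construct a linear form $g$ on $T^2$ which vanishes
on this space but not on $\theta^2$.

For $N=2$ the matrix $e=pI-R=qI-\hat R$ has a single nonzero block,
$\left(\begin{smallmatrix}q^{-1}&-1\\-1&q\end{smallmatrix}\right)$, in the rows and
columns $(1,2),(2,1)$. It satisfies the Temperley--Lieb relations
$e^2=(p+p^{-1})e$, $e_{12}e_{23}e_{12}=e_{12}$, and $e_{23}e_{12}e_{23}=e_{23}$. They give
\begin{equation}\label{TL}
R_{23}R_{12}e_{23}=-pe_{12}e_{23},\qquad e_{23}R_{12}R_{23}=-pe_{23}e_{12}.
\end{equation}
By \eqref{XY} and \eqref{rank} the entries of $X$ form a basis of $T^2$. Define $g$
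entrywise by $g(X)=e$. From \eqref{act} and the braid relation we obtain
\[
X_{12}\rac u_3=z^2R_{23}\Th_3R_{23}R_{12}R_{23}\Th_3R_{23}
=z^2R_{23}R_{12}X_{23}R_{12}R_{23}.
\]
By \eqref{TL}, $g(X_{12}\rac u_3)=z^2p^2e_{12}e_{23}e_{12}=e_{12}$. Thus
$g(\xi\rac a)=\ve(a)g(\xi)$ for all $\xi\in T^2$ and $a=u^i_j$, and hence for all
$a\in\cA$. In particular $g$ vanishes on $\theta^2\rac\cR$. If $g(\theta^2)$ were
zero, then $g$ would vanish on $\theta^2\rac\cA$, and Lemma \ref{l-Y} would give
$g(Y)=0$. But $g(Y)=ReR+e=(p^{-2}+1)e\ne0$. Therefore $\theta^2\ne0$ in $\gdu$.\qed

\end{document}
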